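\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cited}{Lemma}
\renewcommand{\thecited}{\Alph{cited}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1.}}

\title{The long time averaged reflection force\\ through one oscillation inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

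\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a short proof of Arisawa's theorem on the ergodic number
$d$ in an oblique boundary condition for a uniformly elliptic Bellman equation. One barrier
and the interior Harnack inequality show that the discounted solutions form a Cauchy family
modulo constants. The same barrier gives $C^{1,1}$ regularity up to the boundary. We then
deduce the half space case and the homogenization of oscillating Neumann conditions.

\medskip
\noindent{\bf R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme d'Arisawa sur la
constante ergodique au bord, fond\'ee sur une seule barri\`ere et sur l'in\'egalit\'e de
Harnack int\'erieure. Nous en d\'eduisons le cas du demi-espace et l'homog\'en\'eisation de
conditions de Neumann oscillantes.

\section{Introduction}

The problem is to find a number $d$ and a function $u$ with
\begin{equation}\label{P}
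F[u]:=\sup_{\al}L^\al u=0\quad\text{in }\Om,\qquad d+\ga\cdot\n u=g\quad\text{on }\p\Om,
\end{equation}
where $L^\al u=-\tr(A^\al(x)\n^2u)-b^\al(x)\cdot\n u$ and $\al$ ranges over a set of
controls. We always assume, with constants independent of $\al$, that
\begin{gather}
0<\la_1I\le A^\al\le\Lambda_1I,\qquad A^\al,\ b^\al\text{ are Lipschitz and locally bounded
on }\ov\Om,\label{ell}\\
\ga,\,g\in C^2(\p\Om),\qquad \ga\cdot{\bf n}\ge\ga_0>0,\label{obl}
\end{gather}
where ${\bf n}$ is the outward unit normal. For existence we also assume that
\begin{equation}\label{smooth}
A^\al,\ b^\al\text{ are bounded in }C^{1,1}(\ov\Om).
\end{equation}
The domain is either
\begin{equation}\label{bdd}
\text{a bounded connected open subset of $\R^n$ with $C^{3,1}$ boundary,}
\end{equation}
or, with $\T=\R/\mathbb Z$, a periodic half space
\begin{equation}\label{half}
\Om=\{(x',x_n)\in\T^{n-1}\times\R:\ x_n>f(x')\},\qquad f\in C^{3,1}(\T^{n-1}).
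\end{equation}

\begin{example}
For $F=-\Delta$ and $\ga={\bf n}$ in a bounded domain, the divergence theorem shows that $d$
is the mean of $g$. In general $d$ is the optimal long time average of the cost $g$ paid by
a controlled diffusion at its reflections.
\end{example}

M. Arisawa \cite{A} proved that there is exactly one such $d$, with $u\in C^{1,1}(\ov\Om)$
in the bounded case, and used $d$ to homogenize an oscillating Neumann condition. She starts
from the discounted problem
\begin{equation}\label{disc}
F[u_\la]=0\quad\text{in }\Om,\qquad \la u_\la+\ga\cdot\n u_\la=g\quad\text{on }\p\Om,
\end{equation}
solved by P.-L. Lions and N.S. Trudinger \cite{LT}. She bounds the oscillation of $u_\la$
by contradiction, using the strong maximum principle and a boundary point argument. She then
reworks the second derivative estimates of \cite{LT} to make them uniform in $\la$, and
extracts a subsequence. G. Barles and F. Da Lio \cite{BD} treat more general equations and
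obtain continuous solutions. They keep the contradiction argument, and get compactness from
their boundary H\"older estimates \cite{BD2}. Half spaces and homogenization were taken
further by G. Barles, F. Da Lio, P.-L. Lions and P.E. Souganidis \cite{BDLS}.

The proof given here rests on the inequality
\begin{equation}\label{key}
\osc_\Om w\le C\max_{\p\Om}|\ga\cdot\n w|,
\end{equation}
which holds for solutions of $F=0$ \emph{and for their differences}, and takes a few lines
to prove. For $w=u_\la$ it bounds the oscillation. For $w=u_\la-u_\mu$ it shows that the
whole family converges, with rate $O(\la)$. So the bounded case needs no compactness
argument at the boundary, no strong maximum principle and no subsequence. The second
derivative estimates need not be reworked either. Division by the barrier used for
\eqref{key} turns the limit problem into a single problem of the kind solved in \cite{LT}.

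Several ingredients are borrowed. Pairing a barrier with the interior Harnack inequality is
familiar from local estimates for oblique problems \cite{LiT,LZ}, and dividing by a positive
supersolution is a classical device. Uniqueness of $d$ through a strict subsolution follows
\cite[\S4]{BD}. The truncation of the half space and the cell problem come from \cite{A}.
In \S4 we use Evans's perturbed test functions \cite{E} and the half-relaxed limits of
Barles and Perthame (see \cite[\S6]{CIL}). The comparison proof there combines the linear
correction of the test function used for Neumann problems \cite{I,B} with the separate
treatment of tangential and normal variables used for junction problems \cite{LS,BC}.

\medskip
The paper is arranged as follows.\\
\S2. Bounded domains (Theorems 2.4 and 2.5 of \cite{A}).\\
\S3. Half spaces (Theorems 3.1 and 3.3 of \cite{A}).\\
\S4. Homogenization (Theorem 5.8 of \cite{A}).\\
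The remarks on degenerate operators in \cite[\S4]{A} are not considered.

\medskip
We write $\|\cdot\|$ for the supremum norm and $\osc=\sup-\inf$. Viscosity solutions are
continuous, and oblique conditions are understood in the relaxed sense of \cite[\S7]{CIL}.
Results quoted from the literature are labelled by letters. For a domain $D$, let $S(D)$ be
the set of $w\in C^1(\ov D)\cap C^2(D)$ such that
\[
\inf_\al L^\al w\le0\le\sup_\al L^\al w\quad\text{in }D.
\]
This set is stable under $w\mapsto-w$. It contains the solutions of $F=0$ of this regularity
and their differences, because $\inf_\al L^\al(u-v)\le F[u]-F[v]\le\sup_\al L^\al(u-v)$.

\section{The number $d$ in a bounded domain}

\begin{theorem}\label{T1}
Assume \eqref{ell}--\eqref{bdd} and fix $x_0\in\Om$. Then \eqref{P} has a solution $(d,u)$
with $u\in C^{1,1}(\ov\Om)\cap C^{2,\beta}(\Om)$ for some $\beta\in(0,1)$, and
\[
\|\la u_\la-d\|+\|u_\la-u_\la(x_0)-u\|\le C\la\qquad\text{for all }\la>0.
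\]
\end{theorem}

We use the following two results, both of which are also inputs of \cite{A}.

\begin{cited}[interior estimates; {\cite[Chapters 9 and 17]{GT}, \cite{CC}}]\label{LA}
Let $D$ be a bounded connected open set and let $\Sigma\subset D$ be compact.

{\rm(i) (Krylov--Safonov)} There is $H\ge1$, depending only on $n,\la_1,\Lambda_1$,
$\sup_\al\|b^\al\|$, $\Sigma$ and $D$, such that $\max_\Sigma w\le H\min_\Sigma w$ for all
nonnegative $w\in S(D)$.

{\rm(ii) (Evans--Krylov)} Under \eqref{smooth}, solutions $u\in C^2(D)$ of $F[u]=0$ satisfy
$\|u\|_{C^{2,\beta}(\Sigma)}\le C\|u\|$, where $\beta\in(0,1)$ and $C$ do not depend on $u$.
\end{cited}

Part (i) is the usual Harnack inequality, since each $w\in S(D)$ solves a linear equation
with measurable coefficients obeying the same bounds.

\begin{cited}[Lions--Trudinger \cite{LT}]\label{LB}
Assume \eqref{ell}, \eqref{smooth} and \eqref{bdd}. Let $c^\al\ge0$ and $f^\al$ be bounded in
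$C^{1,1}(\ov\Om)$. Let $\ga,\mu,h\in C^{1,1}(\p\Om)$, with $\ga\cdot{\bf n}>0$ and $\mu>0$.
Then
\[
\sup_\al(L^\al v+c^\al v-f^\al)=0\quad\text{in }\Om,\qquad
\ga\cdot\n v+\mu v=h\quad\text{on }\p\Om
\]
has a unique solution $v\in C^{1,1}(\ov\Om)\cap C^2(\Om)$.
\end{cited}

In particular $u_\la$ exists. We next construct the barrier. Let $\rho\in C^2(\ov\Om)$ be
positive in $\Om$ and equal to the distance to $\p\Om$ near $\p\Om$. Put
$N=\{0<\rho<\delta\}$ and $\Sigma=\{\rho=\delta\}$, with $\delta$ so small that $\n\rho\ne0$
on $\ov N$. For large $k$,
\[
L^\al(-e^{k\rho})=ke^{k\rho}\,(kA^\al\n\rho\cdot\n\rho-L^\al\rho)\ge2\ \text{ on }\ov N,
\qquad \ga\cdot\n(-e^{k\rho})\ge2\ \text{ on }\p\Om.
\]
Approximating $-e^{k\rho}$ in $C^2$ and adding a constant, we obtain
$\psi\in C^\infty(\ov\Om)$ with
\begin{equation}\label{psi}
\psi\ge1,\qquad L^\al\psi\ge1\ \text{ on }\ov N\text{ for all }\al,\qquad
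\ga\cdot\n\psi\ge1\ \text{ on }\p\Om.
\end{equation}
We also fix $\phi=e^{-kx_n}$, with $k$ so large that $L^\al\phi\le-\phi$ for all $\al$.

\begin{lemma}\label{osc}
Let $h$ denote the restriction of $\ga\cdot\n w$ to $\p\Om$.

{\rm(a)} Each $w\in S(\Om)$ attains its maximum and its minimum on $\p\Om$. At these points
$h\ge0$ and $h\le0$ respectively.

{\rm(b)} If $w\in S(N)$, then $\max_{\ov N}w\le\max_\Sigma w+C\|h\|$.

{\rm(c)} If $w\in S(\Om)$, then $\osc_\Om w\le C\|h\|$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{osc}]
At an interior maximum of a $C^2$ function $v$ we have $L^\al v\ge0$ for all $\al$. At a
maximum on $\p\Om$ we have $\ga\cdot\n v\ge0$.

(a) For $\eta>0$, the functions $\pm w+\eta\phi$ have no interior maximum. Let $\eta\to0$.

(b) Let $m>\|h\|$. By \eqref{psi}, a maximum of $w-m\psi$ in $N$ would give
$\inf_\al L^\al w\ge m$, and a maximum on $\p\Om$ would give $h\ge m$. So the maximum over
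$\ov N$ lies on $\Sigma$, and (b) holds with $C=\osc_N\psi$.

(c) Lemma \ref{LA}(i), applied to $w-\min w$, gives $\osc_\Sigma w\le(1-1/H)\osc_\Om w$. By
(a), and by (b) for $\pm w$,
\[
\osc_\Om w\le\osc_\Sigma w+2C\|h\|\le(1-1/H)\osc_\Om w+2C\|h\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\step1 \emph{Convergence.} Apply Lemma \ref{osc} to $u_\la$, for which $h=g-\la u_\la$. Part
(a) gives $\|\la u_\la\|\le\|g\|$, and then (c) gives $\osc u_\la\le C$.

Next apply it to $u_\la-u_\mu$, for which $h=\mu u_\mu-\la u_\la$. The oscillation of this
function over $\ov\Om$ is at most $C(\la+\mu)$, and by (a) it takes a nonnegative and a
nonpositive value. Hence
\[
\|\la u_\la-\mu u_\mu\|\le C(\la+\mu),\qquad\text{and by (c)}\qquad
\osc(u_\la-u_\mu)\le C(\la+\mu).
\]
So $\la u_\la$ and $w_\la:=u_\la-u_\la(x_0)$ converge uniformly as $\la\to0$, at the stated
rate. The first limit is a constant $d$. By Lemma \ref{LA}(ii), the second limit $u$ belongs
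to $C^{2,\beta}(\Om)$ and solves $F[u]=0$.

\step2 \emph{Regularity up to the boundary.} By \eqref{psi} there is a nonnegative
$\chi\in C_c^\infty(\Om)$ with $L^\al\psi+\chi\psi\ge1$ on $\ov\Om$ for all $\al$. Consider
\begin{equation}\label{U}
F[U]+\chi U=\chi u\quad\text{in }\Om,\qquad \ga\cdot\n U=g-d\quad\text{on }\p\Om.
\end{equation}
For $V=U/\psi$ this reads
\begin{gather*}
\sup_\al\Big(L^\al V-\frac2\psi A^\al\n\psi\cdot\n V
+\frac{L^\al\psi+\chi\psi}{\psi}\,V-\frac{\chi u}\psi\Big)=0,\\
\ga\cdot\n V+\frac{\ga\cdot\n\psi}\psi\,V=\frac{g-d}\psi .
\end{gather*}
Both coefficients of $V$ are positive. Also $\chi u\in C^2(\ov\Om)$, because $\chi$ vanishes
near $\p\Om$. So Lemma \ref{LB} provides a solution $U\in C^{1,1}(\ov\Om)\cap C^2(\Om)$ of
\eqref{U}.

It remains to show that $U=u$. Suppose that $t=\max\,(w_\la-U)/\psi$ is positive. Then
$w_\la-U-t\psi$ attains the maximum value $0$ at some point. If this point is on $\p\Om$,
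then $t\le\ga\cdot\n(w_\la-U)=d-\la u_\la$ there. If it is in $\Om$, then
$L^\al w_\la\ge L^\al U+t(1-\chi\psi)$ there for all $\al$, and taking suprema gives
\[
0\ge\chi(u-U)+t(1-\chi\psi)=\chi(u-w_\la)+t .
\]
In both cases $t\le C\la$, by Step 1. The same argument bounds $(U-w_\la)/\psi$. Hence
$U=\lim w_\la=u$, and $(d,u)$ solves \eqref{P} classically.
\end{proof}

\begin{remark}
The same substitution explains the uniform $C^{1,1}$ bound of \cite[Theorem 2.1]{A}. The
function $w_\la/\psi$ solves a problem as in Lemma \ref{LB}, with $f^\al=\chi w_\la/\psi$,
$\mu=\la+\ga\cdot\n\psi/\psi$ and $h=(g-\la u_\la(x_0))/\psi$. The norms of these data, and
the positive lower bound of $\mu$, do not depend on $\la\in(0,1)$. So the a priori estimates
of \cite{LT} apply as they stand. We shall not need this.
\end{remark}

Uniqueness holds without \eqref{smooth}.

\begin{theorem}\label{T2}
Assume \eqref{ell}, \eqref{obl} and \eqref{bdd}. Then there is at most one $d$ for which
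\eqref{P} has a viscosity solution.
\end{theorem}

We use the standard comparison principle for equations that are strictly increasing in the
unknown.

\begin{cited}[Ishii \cite{I}, Barles \cite{B}]\label{LC}
Assume \eqref{obl} and \eqref{bdd}. Let $A^\al=\sigma^\al(\sigma^\al)^t$, possibly
degenerate, with $\sigma^\al$ and $b^\al$ bounded and Lipschitz uniformly in $\al$. Let
$\kappa>0$ and $q\in C(\ov\Om)$. If $v_1$ is a viscosity subsolution and $v_2$ a viscosity
supersolution of $\kappa v+F[v]=q$ in $\Om$, $\ga\cdot\n v=g$ on $\p\Om$, then $v_1\le v_2$.
\end{cited}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(d_1,u_1)$ and $(d_2,u_2)$ be solutions with $d_1>d_2$. Put $w=u_1+\eta\phi+m$, where
$\eta>0$ satisfies $\eta\|\ga\cdot\n\phi\|\le d_1-d_2$, and the constant $m$ is so large that
$w>u_2$ somewhere. In the viscosity sense, $F[w]\le-\eta'$ for some $\eta'>0$, and
$\ga\cdot\n w\le g-d_2$. Choose $\kappa>0$ with $\kappa(w-u_2)\le\eta'$. Then $w$ is a
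subsolution and $u_2$ a supersolution of
\[
\kappa(v-u_2)+F[v]=0\quad\text{in }\Om,\qquad\ga\cdot\n v=g-d_2\quad\text{on }\p\Om.
\]
Lemma \ref{LC}, with $\sigma^\al=(A^\al)^{1/2}$, gives $w\le u_2$, a contradiction.
\end{proof}

\section{The number $d$ in a half space}

Let $\Om$ be as in \eqref{half}. For $R\ge R_0:=\max f+2$, put $\Om_R=\Om\cap\{x_n<R\}$ and
$\Gamma_R=\{x_n=R\}$. The cylinder $\T^{n-1}\times\R$ is diffeomorphic to an open subset of
$\R^n$, namely a tubular neighbourhood of an embedded torus. Our hypotheses are preserved on
compact sets by smooth changes of variables. So \S2 applies to each $\Om_R$, with $\ga=e_n$
on $\Gamma_R$.

\begin{theorem}\label{T3}
Assume \eqref{ell}, \eqref{obl}, \eqref{half} and
\begin{equation}\label{drift}
b_n^\al\le0\quad\text{in }\Om\text{ for all }\al .
\end{equation}
Then there is at most one $d$ for which \eqref{P} has a bounded viscosity solution.
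\end{theorem}

\begin{proof}[Proof of Theorem \ref{T3}]
Define $w$ as in the proof of Theorem \ref{T2}, but with $\phi=-\log(1+x_n-\min f)$. By
\eqref{drift}, $L^\al\phi\le-\la_1(1+x_n-\min f)^{-2}$. Since $\phi\to-\infty$, there is
$R\ge R_0+2$ such that $w<u_2$ for $x_n\ge R-2$. Choose $\eta'$ and $\kappa$ as before, on
$\ov{\Om_R}$. Let $\zeta(x_n)$ be smooth, equal to $1$ for $x_n\le R-2$ and to $0$ near $R$.
Then $w$ is a subsolution and $u_2$ a supersolution of
\[
\kappa(v-u_2)+\zeta^2F[v]=0\ \text{ in }\Om_R,\qquad
\ga\cdot\n v=g-d_2\ \text{ on }\p\Om,\qquad \p_nv=0\ \text{ on }\Gamma_R.
\]
Indeed, $\zeta=1$ wherever $w>u_2$. On $\Gamma_R$ the inequalities for the equation itself
hold, so the relaxed boundary condition is satisfied. Lemma \ref{LC} gives $w\le u_2$ in
$\Om_R$, a contradiction.
\end{proof}

\begin{remark}
Condition \eqref{drift} is not repeated in \cite[Theorem 3.3]{A}, but the proof of uniqueness
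there uses it, and it cannot simply be dropped. For $F[u]=-\Delta u-\p_nu$, $f=g=0$ and
$\ga=-e_n$, the bounded function $u=-de^{-x_n}$ solves \eqref{P} for every $d$.
\end{remark}

\begin{theorem}\label{T4}
Assume \eqref{ell}--\eqref{smooth} and \eqref{half}. Then \eqref{P} has a viscosity solution
$(d,u)$ with $|d|\le\|g\|$ and $\|u\|\le C\|g\|$. The constant $C$ depends only on
$n,\la_1,\Lambda_1,\ga_0$ and bounds for $\|b^\al\|$, $\|\ga\|$ and $\|f\|_{C^2}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T4}]
\step1 \emph{The truncated problem.} Let $d(\tau)$ be the number given by \S2 for $\Om_R$,
with boundary datum $g$ on $\p\Om$ and the constant $\tau$ on $\Gamma_R$. Lemma \ref{osc}(a),
applied in $\Om_R$ to solutions and to their differences, shows that $\tau\mapsto d(\tau)$ is
$1$-Lipschitz and maps $[\min g,\max g]$ into itself. A fixed point $d_R$ gives
$u_R\in C^{1,1}(\ov{\Om_R})\cap C^2(\Om_R)$ with
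\[
F[u_R]=0\ \text{ in }\Om_R,\qquad d_R+\ga\cdot\n u_R=g\ \text{ on }\p\Om,\qquad
\p_nu_R=0\ \text{ on }\Gamma_R .
\]

\step2 \emph{The limit $R\to\infty$.} Take $\rho=x_n-f(x')$, $\delta=1$ and $\psi=-e^{k\rho}$.
Then Lemma \ref{osc}(b) holds with the same proof. Parts (a) and (c) hold for $u_R$, with
$\p\Om$ denoting only the lower boundary and with $C$ independent of $R$. For (a), the
functions $\pm u_R+\eta e^{-kx_n}$ have a negative normal derivative on $\Gamma_R$, so they
have no maximum there. For (c), the Harnack inequality is needed only in the fixed domain
$\Om_{R_0}$. After subtracting a constant we therefore have $\|u_R\|\le C\|g\|$.

By Lemma \ref{LA}(ii), along a sequence $R\to\infty$ we have $d_R\to d$ and $u_R\to u$
locally uniformly in $\Om$, in particular on $\Sigma$. Lemma \ref{osc}(b), applied to
$\pm(u_R-u_{R'})$, gives
\[
\max_{\ov N}|u_R-u_{R'}|\le\max_\Sigma|u_R-u_{R'}|+C|d_R-d_{R'}|.
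\]
So the convergence is uniform up to $\p\Om$, and $(d,u)$ is a viscosity solution.
\end{proof}

\section{Homogenization of the oscillating Neumann condition}

Let $n=2$, $a>0$, $T>\max f_0$, and
\[
\Om_\e=\{|x_1|<a,\ f_0(x_1)+\e f_1(x_1,x_1/\e)<x_2<T\}.
\]
Let $\Gamma_\e$ be the lower boundary without its end points, and let $\Om_0$ be the domain
obtained by dropping the term $\e f_1$. As in \cite{A}, we are given, for small $\e$,
viscosity solutions $u_\e\in C(\ov{\Om_\e})$ of
\begin{equation}\label{Pe}
\begin{gathered}
F[u_\e]=0\ \text{ in }\Om_\e,\qquad u_\e=0\ \text{ on }\p\Om_\e\setminus\Gamma_\e,\\
{\bf n}_\e\cdot\n u_\e+c(x_1,x_1/\e)\,u_\e=g(x_1,x_1/\e)\ \text{ on }\Gamma_\e .
\end{gathered}
\end{equation}
The functions $f_1,c,g$ of $(s,\xi)$ are $1$-periodic in $\xi$. The hypotheses are
\eqref{ell} and
\begin{equation}\label{H}
\begin{gathered}
f_1\ge0,\qquad c\ge c_0>0,\qquad f_0'(\pm a)=0,\qquad\p_\xi f_1(\pm a,\cdot)=0,\\
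b_1^\al=0,\qquad b_2^\al=a_{11}^\al f_0''.
\end{gathered}
\end{equation}
The smoothness of the data is left partly implicit in \cite{A}. We take $f_0\in C^{2,1}$,
$f_1\in C^{1,1}$ and $c,g$ Lipschitz, with $f_1(s,\cdot)$ bounded in $C^{3,1}$ and
$c(s,\cdot),g(s,\cdot)$ bounded in $C^2$. We write $\bar f=\max f_1$.

We work in the variables $z=(s,t)=(x_1,x_2-f_0(x_1))$. They map $\Om_\e$ and $\Om_0$ to
domains $Q_\e\subset Q$, and the lower boundary of $Q$ is $\Gamma=\{|s|<a,\ t=0\}$. The
conditions on $b^\al$ say exactly that $L^\al$ has no first order term in these variables.
Dividing each $L^\al$ by its coefficient of $-\p_t^2$ does not change the sign of the
supremum. So the equation becomes
\[
G(z,\n^2u):=\sup_\al\big(-\tr(A^\al(z)\n^2u)\big)=0,\qquad a_{22}^\al\equiv1,
\]
with new matrices $A^\al$ that still satisfy \eqref{ell}. From now on $L^\al$ denotes these
new operators. Put
\[
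j(s,\xi)=f_0'(s)+\p_\xi f_1(s,\xi),\qquad\ga=(j,\,-1-f_0'j),\qquad\ell=\sqrt{1+j^2}.
\]
The condition on $\Gamma_\e$ becomes $\ga_\e\cdot\n u_\e+\ell_\e(cu_\e-g)=0$. Here $\ga_\e$
and $\ell_\e$ are given by the same formulas, with $j$ replaced by
$j_\e=(j+\e\p_sf_1)(s,s/\e)$.

Let $O_s=\{y\in\T\times\R:\ y_2>f_1(s,y_1)\}$. The field $\ga$ is oblique on $\p O_s$, since
$\ga\cdot(\p_\xi f_1,-1)=\ell^2$. By Theorems \ref{T3} and \ref{T4}, for each $(s,r,p)$ there
is a unique number $B(s,r,p)$ such that the cell problem
\begin{equation}\label{cell}
G((s,0),\n^2v)=0\ \text{ in }O_s,\qquad
\ga\cdot(p+\n v)+\ell(cr-g)=B(s,r,p)\ \text{ on }\p O_s
\end{equation}
has a bounded solution $v$, called a corrector. The effective problem is
\begin{equation}\label{eff}
G(z,\n^2u)=0\ \text{ in }Q,\qquad B(s,u,\n u)=0\ \text{ on }\Gamma,\qquad
u=0\ \text{ on }\p Q\setminus\Gamma .
\end{equation}
In the variables $x$, $B$ equals $\sqrt{1+f_0'^2}\,(\nu\cdot\n u+\ov L(x,u,\n u))$ in the
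notation of \cite{A}. So \eqref{eff} is the effective problem of that paper.

\begin{theorem}\label{T5}
Under the assumptions of this section, \eqref{eff} has a unique viscosity solution
$u\in C(\ov Q)$, and $\max_{\ov{Q_\e}}|u_\e-u|\to0$ as $\e\to0$.
\end{theorem}

The cell problem has constant coefficients, so the following estimate applies to it. It is
used only in this section.

\begin{cited}[Li--Zhang {\cite[Theorem 1.3]{LZ}}]\label{LD}
Let $\Om$ be as in \eqref{half}, with $A^\al$ constant and $b^\al=0$, and assume \eqref{ell}
and \eqref{obl}. A bounded viscosity solution of $F[v]=0$, $\ga\cdot\n v=g$ is $C^2$ up to
$\p\Om$, and $\|v\|_{C^2(\ov{\Om_R})}\le C(\|v\|+\|g\|_{C^2})$. The constant depends only on
$n,\la_1,\Lambda_1,\ga_0,R$ and bounds for $\|f\|_{C^3}$ and $\|\ga\|_{C^2}$.
\end{cited}

Put $m=1+|r|+|p|$. We combine Theorem \ref{T4}, Lemma \ref{LD}, and Lemma \ref{LA}(ii)
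rescaled to balls of radius $y_2/2$ for large $y_2$. This gives $v\in C^2(\ov{O_s})$ and,
uniformly in $s$,
\begin{equation}\label{corr}
|B(s,r,p)|+|v|+|\n v|+(1+y_2)^2|\n^2v|\le Cm .
\end{equation}

\begin{lemma}\label{propB}
There are $C,\kappa>0$ such that, for all $\tau\ge0$,
\begin{gather}
|B(s,r,p)-B(s',r',p')|\le C\big(m|s-s'|+|r-r'|+|p-p'|\big),\label{B1}\\
B(s,r+\tau,p)\ge B(s,r,p)+\kappa\tau,\qquad
B(s,r,p-\tau e_2)\ge B(s,r,p)+\kappa\tau.\label{B2}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{propB}]
Here $L^\al$ is frozen at the base point of the cell problem. We use the following fact.
\begin{itemize}
\item[$(*)$] If $w\in C^2(\ov{O_s})$ is bounded above and $\inf_\al L^\al w\le0$, then $w$
attains its supremum at a point of $\p O_s$, and $\ga\cdot\n w\ge0$ there.
\end{itemize}
Indeed, $w-\eta\log(1+y_2)$ attains its maximum for each $\eta>0$. It cannot do so in $O_s$,
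because $L^\al\log(1+y_2)=(1+y_2)^{-2}$. Now let $\eta\to0$.

Below, $v$ and $v'$ are the correctors for two values of the parameters, and $B$ and $B'$ are
the corresponding numbers.

\step1 \emph{Dependence on $(r,p)$.} For $s=s'$, $(*)$ applied to $v'-v$ gives
$B'-B\ge\min\{\ga\cdot(p'-p)+\ell c\,(r'-r)\}$. This proves \eqref{B1} for $s=s'$, and the
first inequality in \eqref{B2}.

\step2 \emph{The case $p'=p-\tau e_2$.} The function $w=v'-v-\tau y_2$ satisfies
$\ga\cdot\n w=B'-B$. Let $M=\max_{\p O_s}w$ and $\rho=y_2-f_1(s,y_1)$. By $(*)$,
$v'-v\le M+\tau\bar f$. Hence $w\le M-\tau$ on $\{\rho=\bar f+1\}$. For large $k$, the
function $\theta=(e^{k\rho}-1)/(e^{k(\bar f+1)}-1)$ satisfies $L^\al\theta<0$. So
$w+\tau\theta\le M$ in $\{0\le\rho\le\bar f+1\}$, with equality at a point of $\p O_s$. At
that point $B'-B\ge-\tau\ga\cdot\n\theta\ge\kappa\tau$.

\step3 \emph{Dependence on $s$.} Let $(r',p')=(r,p)$, and let $C_1$ be the Lipschitz constant
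of $f_1$. Then $\tilde v(y)=v(y+C_1|s-s'|e_2)$ is defined on $\ov{O_{s'}}$. By \eqref{corr},
it satisfies the equation in \eqref{cell} for $s'$ up to an error $Cm|s-s'|(1+y_2)^{-2}$. It
satisfies the boundary condition for $s'$, with right side $B$, up to an error $Cm|s-s'|$.
So for large $C_2$, $(*)$ applies in $O_{s'}$ to $\tilde v-v'-C_2m|s-s'|\log(1+y_2)$. It
gives $0\le B-B'+Cm|s-s'|$. Exchanging $s$ and $s'$ completes the proof.
\end{proof}

Let $u^*$ and $u_*$ be the upper and lower limits of $u_\e(z')$ as $\e\to0$ and $z'\to z$
with $z'\in\ov{Q_\e}$. They are defined on $\ov Q$.

\begin{lemma}\label{dir}
The functions $u_\e$ are uniformly bounded, and $u^*=u_*=0$ on $\p Q\setminus\Gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{dir}]
Let $\omega$ be $C^2$ on a closed subregion of $\ov{Q_\e}$, with $\inf_\al L^\al\omega>0$.
Suppose that $\ga_\e\cdot\n\omega+\ell_\e c\,\omega>\ell_\e|g|$ on $\Gamma_\e$, and that
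$|u_\e|\le\omega$ on the rest of the boundary of the subregion. Then $|u_\e|\le\omega$
throughout, since a positive maximum of $\pm u_\e-\omega$ would contradict the definition of
a viscosity solution. We use three such functions.

First, $\omega=\|g\|/c_0+1+\eta(a^2-s^2)$ with $\eta$ small gives a uniform bound
$|u_\e|\le M$.

Second, take $\omega=K(1-e^{-k(T-x_2)})$, with $k$ and then $K$ large, in a thin strip below
$\{x_2=T\}$. This gives $u^*=u_*=0$ on the top.

Third, consider the side $s=a$; the side $s=-a$ is symmetric. By \eqref{H},
$|j_\e|\le C_3(a-s+\e)$. So on a fixed strip $a-\delta\le s\le a$, for small $\e$, the second
component of $\ga_\e$ is at most $-1/2$, and $\ell_\e\le2$. For $\eta>0$ take
\[
\omega=K_0\,\eta\,e^{-t/\eta}+K(a-s+\e)^\beta,\qquad K_0=8\|g\|+1,\qquad
\beta=\min\{1/2,\,c_0/C_3\}.
\]
If $K=K(\eta)$ is large, then $\inf_\al L^\al\omega>0$, and $\omega\ge M$ on $s=a-\delta$. On
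$\Gamma_\e$ we have $t\le\e\bar f$, so for small $\e$
\[
\ga_\e\cdot\n\omega+\ell_\e c\,\omega\ge K_0/4+(c_0-C_3\beta)K(a-s+\e)^\beta>2\|g\|.
\]
Hence $|u^*|,|u_*|\le K_0\eta$ on $s=a$, corners included. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{sub}
The function $u^*$ is a subsolution, and $u_*$ a supersolution, of \eqref{eff} in
$Q\cup\Gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sub}]
In $Q$ this is the stability of viscosity solutions. Let $u^*-\varphi$ have a strict local
maximum at $z_0=(s_0,0)\in\Gamma$, and put $r=u^*(z_0)$, $p=\n\varphi(z_0)$. Suppose that
$G(z_0,\n^2\varphi(z_0))>0$ and $B_0:=B(s_0,r,p)>0$.

Along a sequence $\e\to0$, the function $u_\e-\varphi$ attains its maximum over a fixed
neighbourhood of $z_0$ in $\ov{Q_\e}$ at points $z_\e=(s_\e,t_\e)\to z_0$, and
$u_\e(z_\e)\to r$. Since $G(z,\n^2\varphi)>0$ near $z_0$, these points lie on $\Gamma_\e$.
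So $0\le t_\e\le\e\bar f$.

Let $v$ be the corrector for $(s_0,r,p)$, extended to a bounded $C^2$ function on
$\T\times\R$. Fix $\mu\in(0,1]$ with $\mu a_{11}^\al\le1/2$. On the box
$P=[-R,R]\times[0,R]$ put
\[
\chi(y)=\eta\,\big(2y_2+(\mu y_1^2-y_2^2)/R\big).
\]
Then $L^\al\chi\ge\eta/R$ and $|\n\chi|\le3\eta$ in $P$, and $\chi\ge\eta\mu R$ on the sides
and the top of $P$. Choose $\eta>0$ with $3\eta\|\ga\|<B_0$, and then $R>\bar f$ with
$\eta\mu R>\osc v+2\eta\bar f$. Define
\[
\varphi_\e(z)=\varphi(z)+\e\,v(z/\e)+\e\,\chi\big((s-s_\e)/\e,\,t/\e\big).
\]
Let $z_\e'$ maximize $u_\e-\varphi_\e$ over $\ov{Q_\e}\cap((s_\e,0)+\e P)$. On the sides and
the top of this box, $u_\e-\varphi_\e$ is smaller than at $z_\e$, by the choice of $R$. So
$z'_\e$ is a local maximum in $\ov{Q_\e}$. Comparing the values at $z_\e$ and $z_\e'$ also
shows that $u_\e(z_\e')\to r$.

The point $z_\e'/\e$ is at distance $o(1)$ from $\ov{O_{s_0}}$, and from $\p O_{s_0}$ if
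$z'_\e\in\Gamma_\e$. By \eqref{cell} we get, at $z_\e'$ and for small $\e$,
\[
\e\,G(z_\e',\n^2\varphi_\e)\ge\eta/R-o(1)>0,
\]
and, if $z'_\e\in\Gamma_\e$,
\[
\ga_\e\cdot\n\varphi_\e+\ell_\e(cu_\e-g)\ge B_0-3\eta\|\ga\|-o(1)>0 .
\]
This contradicts the fact that $u_\e$ is a subsolution. For $u_*$, replace $\chi$ by $-\chi$
and reverse the inequalities.
\end{proof}

\begin{lemma}\label{comp}
Let $u$ be a bounded upper semicontinuous subsolution and $v$ a bounded lower semicontinuous
supersolution of \eqref{eff} in $Q\cup\Gamma$. If $u\le v$ on $\p Q\setminus\Gamma$, then
$u\le v$ on $\ov Q$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{comp}]
Suppose not. Replace $u$ by $u+\eta t^2$ with $\eta>0$ small. Then $G(z,\n^2u)\le-2\eta$, the
condition on $\Gamma$ is unchanged, and $M=\max(u-v)>0$ is attained only in $Q\cup\Gamma$.

\step1 \emph{Doubling $s$.} Let $\bar z=(\bar s,\bar t)$ and $\bar z'=(\bar s',\bar t)$
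maximize $u(s,t)-v(s',t)-(s-s')^2/2\delta$. As $\delta\to0$ we have
$(\bar s-\bar s')^2/\delta\to0$, and both points lie in $Q\cup\Gamma$ for small $\delta$. Put
$q=(\bar s-\bar s')/\delta$, $r=u(\bar z)$ and $r'=v(\bar z')$, so that $r-r'\ge M$. By
\eqref{B2} and \eqref{corr} there is $h$ with
\[
B\big(\bar s,\tfrac12(r+r'),(q,h)\big)=0,\qquad|h|\le C(1+|q|).
\]
Since $|\bar s-\bar s'|(1+|q|)\to0$, Lemma \ref{propB} gives, for small $\delta$,
\begin{equation}\label{sign}
B(\bar s,r,(q,h))>0>B(\bar s',r',(q,h)).
\end{equation}

\step2 \emph{Doubling $t$.} Fix such a $\delta$. For $\delta'<\delta$, let $z=(s,t)$ and
$z'=(s',t')$ maximize over $\ov Q\times\ov Q$ the function
\[
u(z)-v(z')-\frac{(s-s')^2}{2\delta}-\frac{(t-t')^2}{2\delta'}-h(t-t')
-|z-\bar z|^4-|z'-\bar z'|^4 .
\]
As $\delta'\to0$, we have $(z,z',u(z),v(z'))\to(\bar z,\bar z',r,r')$. The gradients of the
test functions for $u$ and for $v$ both have the form $(q,\,h+(t-t')/\delta')+o(1)$. If
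$t=0$ then $t-t'\le0$, and if $t'=0$ then $t-t'\ge0$. So by \eqref{B2} and \eqref{sign}, the
boundary inequalities cannot hold, and the inequalities for $G$ hold at both points.

Let $E=\operatorname{diag}(1/\delta,1/\delta')$. Apply the Crandall--Ishii lemma
\cite[Theorem 3.2]{CIL}, with the quartic terms absorbed in $u$ and $v$. It gives symmetric
matrices $X,Y$ with
\[
G(z,X)\le-2\eta,\qquad G(z',Y)\ge0,\qquad
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le2\begin{pmatrix}E&-E\\-E&E\end{pmatrix}+o(1)I .
\]
Since $a_{22}^\al=1$, we can write $A^\al=\sigma^\al(\sigma^\al)^t$ with the Lipschitz matrix
\[
\sigma^\al=\begin{pmatrix}\sqrt{a^\al_{11}-(a^\al_{12})^2}&a^\al_{12}\\0&1\end{pmatrix}.
\]
The second row of $Z^\al=\sigma^\al(z)-\sigma^\al(z')$ vanishes, so the entry $1/\delta'$ of
$E$ drops out:
\[
2\eta\le\sup_\al\tr\big(A^\al(z)X-A^\al(z')Y\big)
\le2\sup_\al\tr\big((Z^\al)^tEZ^\al\big)+o(1)\le C\,\frac{|z-z'|^2}\delta+o(1).
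\]
Letting $\delta'\to0$ and then $\delta\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Lemmas \ref{dir}, \ref{sub} and \ref{comp} give $u^*\le u_*$. Hence $u=u^*=u_*$ is continuous
and solves \eqref{eff}, and the convergence is uniform. Uniqueness follows from Lemma
\ref{comp}.
\end{proof}

\end{document}
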